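\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Mixing along arbitrary sequences]{Mixing of noncommuting epimorphisms along arbitrary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bergelson and Gorodnik showed that a finite set of more than $d$ epimorphisms of a compact connected abelian group of dimension $d$ is mixing iff its subsets of cardinality $d+1$ are. We extend this to families $T_1^{n_1(k)},\ldots,T_s^{n_s(k)}$ and to a class of infinite-dimensional groups, in a form that also contains the theorems of Schmidt and of Schmidt and Ward on commuting maps. The exponents are arbitrary if the $T_i$ are semisimple, and the $T_i$ are arbitrary if the exponents are polynomial. With no condition on either, the statement fails already on $\T^2$. On tori we find the exact exponent in the rate of mixing. We also construct, for every $d\ge2$, a free group of toral automorphisms which is mixing of order $d$ but not of order $d+1$. This answers a question of Bergelson and Gorodnik.
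\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mixing sequences}
Let $X$ be a compact connected abelian group, $m$ its Haar probability measure, and $\hat X$ its character group. A family $\gamma_1(k),\ldots,\gamma_s(k)$ of sequences of epimorphisms of $X$ is called {\it mixing} if for all measurable $B_1,\ldots,B_s$,
$$
m\Big(\bigcap_{i=1}^s\gamma_i(k)^{-1}B_i\Big)\to\prod_{i=1}^s m(B_i)\quad\text{as }k\to\infty.
$$
A set $\{T_1,\ldots,T_s\}$ is mixing if the family $T_1^k,\ldots,T_s^k$ is. A group of automorphisms is {\it mixing of order $s$} if every family of $s$ sequences in it with $\gamma_i(k)\gamma_j(k)^{-1}\to\infty$, $i\ne j$, is mixing.

For commuting maps, mixing is decided by pairs (see \cite{sch,sw}):

\begin{thm}[Schmidt; Schmidt, Ward]\label{th:sw}
A finite set of commuting epimorphisms of $X$ is mixing iff its subsets of cardinality $2$ are mixing. A mixing action of $\Z^r$ by automorphisms of $X$ is mixing of all orders.
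\end{thm}

For noncommuting maps the following is known (see \cite[Theorem~1.2]{bg}):

\begin{thm}[Bergelson, Gorodnik]\label{th:bg}
If $\dim X=d<s$, then a set of $s$ epimorphisms of $X$ is mixing iff its subsets of cardinality $d+1$ are mixing.
\end{thm}

Here $X$ is finite-dimensional, all maps are raised to the same power, and there is no rate. In this paper we prove a theorem that contains both Theorem \ref{th:sw} and Theorem \ref{th:bg}, and on tori we determine the rate.

Dimension is replaced by the following notion. A finite set of epimorphisms has {\it degree $d$} if $\hat X\otimes\Q=M^d$ for a module $M$ over a finitely generated commutative $\Q$-algebra $R$, in such a way that each dual map $\hat T$ is given by a matrix in ${\rm M}(d,R)$. We always fix such a presentation. There are three basic examples.
\begin{itemize}
\item If $\dim X=d$, every finite set has degree $d$, with $R=M=\Q$.
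\item A commuting set has degree $1$, with $M=\hat X\otimes\Q$ and $R$ generated by the dual maps.
\item Epimorphisms of $(\T^d)^{\Z^q}$ that commute with the shifts have degree $d$, with $R=M=\Q[\Z^q]$.
\end{itemize}
A {\it specialization} is a ring homomorphism $\pi:R\to\C$ whose kernel is the annihilator of an element of $M$. It turns $\hat T$ into a complex matrix $T^\pi$. We call $T$ {\it semisimple} if every $T^\pi$ is diagonalizable. In the first example this is the usual notion, and in the second it always holds.

For $i=1,\ldots,s$, let $T_i=(T_{i,1},\ldots,T_{i,r})$ be a tuple of commuting epimorphisms. Different tuples need not commute, and the main case is $r=1$. With $\N=\{0,1,\ldots\}$, write $T_i^{n_i}=\prod_jT_{i,j}^{n_{i,j}}$ for $n_i\in\N^r$, and
$$
\n=(n_1,\ldots,n_s)\in\N^{rs},\qquad \ell(\n)=\log(2+|\n|).
$$
A sequence $\n(k)$ is {\it regular} if for every integer linear form $L$, either $L(\n(k))$ is bounded or $|L(\n(k))|/\ell(\n(k))\to\infty$. Polynomial sequences are regular, and so are sequences with entries $\lfloor k^\alpha\rfloor$, $\alpha>0$.

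\begin{thm}\label{th:main}
Suppose that the set $\{T_{i,j}\}$ has degree $d<s$, and that
\begin{enumerate}
\item[(a)] all $T_{i,j}$ are semisimple and $\n(k)$ is any sequence, or
\item[(b)] the $T_{i,j}$ are arbitrary and $\n(k)$ is regular.
\end{enumerate}
Then the family $T_1^{n_1(k)},\ldots,T_s^{n_s(k)}$ is mixing iff each of its subfamilies with $d+1$ members is mixing.
\end{thm}

Theorem \ref{th:sw} follows from the case $d=1$, and Theorem \ref{th:bg} is the case $R=M=\Q$, $n_i(k)=k$. The number $d+1$ is optimal by \cite[Corollary~1.11]{bg}. One would like to drop (a) and (b) altogether, but this is impossible. On $\T^2$ no number can then take the place of $d+1$, even for expanding maps and exponents $n+O(\log n)$ (see Example \ref{ex:log} below). Thus the logarithm in the definition of regularity is the correct threshold.

\subsection{Mixing sequences and spectrum}
In this subsection $r=1$, and $T_1,\ldots,T_s$ have degree $d$. Theorem \ref{th:bg} was deduced in \cite{bg} from a criterion in terms of eigenvectors \cite[Theorem~1.3]{bg}. That criterion is the case $R=M=\Q$, $n_i(k)=k$ of the next theorem.

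\begin{thm}\label{th:crit}
Let $n_i(k)\to\infty$ for every $i$. Suppose that all $T_i$ are semisimple or that all $n_i$ are polynomials. Then the family $T_i^{n_i(k)}$ fails to be mixing iff there are a specialization $\pi$, an integer $l\ge1$, a set $I$ of indices, and linearly dependent eigenvectors $v_i$ of $(T_i^\pi)^l$, $i\in I$, whose eigenvalues $\lambda_i$ have the following property: the projective point $(\lambda_i^{n_i(k)})_{i\in I}$ is the same for infinitely many $k$.
\end{thm}

When the exponents vary independently, ergodicity can replace semisimplicity:

\begin{cor}\label{cor:free}
Let $T_1,\ldots,T_s$ be ergodic and $s>d$. Then
$$
m(T_1^{-n_1}B_1\cap\cdots\cap T_s^{-n_s}B_s)\to m(B_1)\cdots m(B_s)\quad\text{as }\min_i n_i\to\infty
$$
for all measurable $B_i$ iff the same holds for every $d+1$ of the maps.
\end{cor}

\subsection{Rates of mixing}\label{ss:rate}
Let $X=\T^d$ and $s\ge2$, with $r$ arbitrary again. Put
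$$
D(\n)=\sup_F\Big|\int_XF(T_1^{n_1}x,\ldots,T_s^{n_s}x)\,dm(x)-\int_{X^s}F\,dm^s\Big|,
$$
where $F$ runs over the $1$-Lipschitz functions on $X^s$. Mixing along $\n(k)$ means that $D(\n(k))\to0$. For commuting automorphisms, exponential bounds for multiple correlations were proved by Gorodnik and Spatzier \cite{gs} for three functions and for shapes, and by B\'enard and Varj\'u \cite{bv} in general; see also Wang \cite{wang}. We find the exact exponent, without commutativity.

Let $K$ be a number field containing all eigenvalues of the matrices $\hat T_{i,j}$, and let $h$ be the absolute logarithmic height of projective points. For each $i$, choose a basis of $K^d$ consisting of joint generalized eigenvectors of the tuple $\hat T_i$. List the vectors of these $s$ bases as $e_1,\ldots,e_N$, where $N=ds$. If $e_a$ belongs to the $i$-th basis, let $u_a(\n)$ be the corresponding eigenvalue of $\hat T_i^{n_i}$. Set
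$$
Z=\Big\{y\in K^N:\ \sum_ay_ae_a=0\Big\}.
$$
For a nonzero subspace $W\subset Z$, let $\mathcal B(W)$ consist of the sets $B\subset\{1,\ldots,N\}$ for which the projection $W\to K^B$ is bijective. With $u_B=\prod_{a\in B}u_a$, define
$$
h_W(u)=h\big((u_B^{-1})_{B\in\mathcal B(W)}\big),\qquad
\Phi(\n)=\min_{0\ne W\subset Z}\frac{h_W(u(\n))}{\dim W}.
$$
There are finitely many possibilities for $\mathcal B(W)$, so $\Phi$ is a homogeneous piecewise linear function. Put $\kappa=0$ if all $\hat T_{i,j}$ are diagonalizable, and $\kappa=d-1$ otherwise.

\begin{thm}\label{th:rate}
For every $\eps>0$ there is $C$ such that for all $\n\in\N^{rs}$,
$$
(1-\eps)\Phi(\n)-\kappa\ell(\n)-C\le-\log D(\n)\le\Phi(\n)+\kappa\ell(\n)+C.
$$
\end{thm}

The constant $C$ is ineffective. Writing $D_I$ for the quantity $D$ attached to the subfamily $(T_i)_{i\in I}$, we obtain a form of Theorem \ref{th:main} that needs neither (a) nor (b):

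\begin{cor}\label{cor:quant}
Let $s>d$ and $0<\eta<\frac1{d(s-1)}$. There is $C$ such that for all $\n$,
$$
\max_{|I|=d+1}D_I(\n)\le D(\n)\le C(2+|\n|)^{2\kappa}\max_{|I|=d+1}D_I(\n)^\eta.
$$
\end{cor}

A power of $|\n|$ is needed here in general (see Example \ref{ex:log} below). The bound on $\eta$ is sharp for $d=1$ (see Example \ref{ex:eta} below); we do not know the best $\eta$ for $d\ge2$.

Along polynomials the possible rates can be listed completely:

\begin{thm}\label{th:poly}
If $\n(k)$ is polynomial, then one of the following holds:
\begin{enumerate}
\item[(i)] $-\log D(\n(k))\sim\Phi(\n(k))\sim ck^j$ for some $c>0$ and some integer $j\ge1$;
\item[(ii)] $D(\n(k))\asymp k^{-e}$ for some integer $e\ge0$.
\end{enumerate}
For $r=1$ and $n_i(k)=k$, case {\rm(i)} occurs iff for all $l\ge1$ and $\lambda\in\C$ the generalized $\lambda$-eigenspaces of $\hat T_1^l,\ldots,\hat T_s^l$ are linearly independent.
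\end{thm}

So dependence of eigenvectors is the obstruction to mixing of a set, and dependence of generalized eigenvectors is the obstruction to exponential mixing.

\subsection{Mixing groups}
Bhattacharya \cite{bh} proved that a group of automorphisms of $\T^d$ which is not virtually abelian is never mixing of order $d+1$. Bergelson and Gorodnik asked whether a free nonabelian group of toral automorphisms can be mixing of order $3$ \cite[Question~4.12]{bg}. It can, and every finite order occurs:

\begin{thm}\label{th:group}
For every $d\ge2$ there is a free subgroup of rank $2$ in ${\rm Aut}(\T^{d^2})$, with generators of degree $d$, which is mixing of order $d$ but not of order $d+1$.
\end{thm}

Hence, in degree $d$, the number $d+1$ is optimal even for groups. We do not know whether order $d\ge3$ can be attained on $\T^d$ itself.

\subsection{}
Our methods have the following sources. The reduction to unit equations through associated primes is that of \cite{sw}, and the use of $d+1$ dependent eigenvectors comes from \cite{bg}. For a single linear equation, the Diophantine estimate behind Theorem \ref{th:rate} is in \cite[\S3]{bv}, following Evertse \cite{ev}. Along one ray $k\n$, a minimal slope such as $\Phi$ is what the parametric subspace theorem produces (see \cite{fw,bs}). The point of Theorem \ref{th:rate} is that it is uniform in $\n$, with error $\eps\Phi(\n)$ in place of $\eps|\n|$. Division algebras were used to construct mixing groups in \cite[Corollary~4.8]{bg}, and our general position condition is modelled on Labourie's hyperconvexity \cite{lab}.

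Section \ref{s:main} proves Theorems \ref{th:main} and \ref{th:crit} and Corollary \ref{cor:free}. Section \ref{s:rate} treats rates, Section \ref{s:group} treats free groups, and the examples are collected in Section \ref{s:ex}.

\section{Mixing and exponential equations (proofs of Theorems \ref{th:main} and \ref{th:crit})}\label{s:main}

The integral of $\prod_i\chi_i(\gamma_i(k)x)$ is $1$ if $\sum_i\hat\gamma_i(k)\chi_i=0$, and $0$ otherwise. Since characters span a dense subspace of $L^2(X)$ and $\hat X$ is torsion free, we have the usual criterion:

\begin{lem}\label{l:char}
The family $\gamma_i(k)$ is not mixing iff there are $x_1,\ldots,x_s\in\hat X\otimes\Q$, not all zero, with $\sum_i\hat\gamma_i(k)x_i=0$ for infinitely many $k$.
\end{lem}

\begin{lem}\label{l:spec}
A system of homogeneous linear equations in finitely many unknowns, with coefficients in $R$, has a nonzero solution in $M$ iff its image under some specialization has a nonzero solution in $\C$.
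\end{lem}

\begin{proof}
The solutions in $M$ form a module over the Noetherian ring $R$. If it is nonzero, it contains an element $(z_j)$ whose annihilator $\mathfrak p$ is prime. Since $\mathfrak p=\bigcap_j{\rm Ann}(z_j)$, we have $\mathfrak p={\rm Ann}(z_{j_0})$ for some $j_0$. Thus $z_{j_0}$ is not a torsion element of the $R/\mathfrak p$-module $\sum_jRz_j$. Hence this module has an $R$-linear map to the fraction field of $R/\mathfrak p$ which does not kill $z_{j_0}$. That field embeds in $\C$, which gives a specialization and a nonzero complex solution.

Conversely, a nonzero complex solution for $\pi$ gives one in the fraction field of $\pi(R)$, and then one in $\pi(R)$. Finally, $\pi(R)\simeq R/\ker\pi$ embeds in $M$.
\end{proof}

As $\pi(R)^d$ embeds in $M^d$, the matrices $T_{i,j}^\pi$ are invertible, and they commute for fixed $i$.

We use the following theorem of Laurent \cite[Th\'eor\`eme~6]{lau}. Its last assertion is the finiteness theorem for nondegenerate solutions of unit equations (see \cite{ess}).

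\begin{thm}[Laurent]\label{th:lau}
Let $J$ be a finite set. For $a\in J$, let $\psi_a:\Z^q\to\C^\times$ be a homomorphism and $P_a$ a complex polynomial in $q$ variables. Put
$$
H=\{\mathbf p\in\Z^q:\ \psi_a(\mathbf p)=\psi_b(\mathbf p)\text{ for all }a,b\in J\}.
$$
Then the solutions $\n\in\Z^q$ of $\sum_{a}\psi_a(\n)P_a(\n)=0$ for which no nonempty proper subsum vanishes satisfy $\dist(\n,H)=O(\ell(\n))$. If the $P_a$ are constant, these solutions lie in finitely many cosets of $H$.
\end{thm}

The same holds for polynomials with values in $\C^d$. Indeed, one can apply a linear form whose coefficients are linearly independent over the countable field generated by the data. This does not change which subsums vanish.

\begin{proof}[Proof of Theorem \ref{th:main}]
Subfamilies of a mixing family are mixing. Suppose that the whole family is not mixing. By Lemmas \ref{l:char} and \ref{l:spec}, there are a specialization $\pi$ and $x_i\in\C^d$, not all zero, such that along a subsequence
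$$
\sum_iA_i^{n_i(k)}x_i=0,\qquad\text{where }A_i=T_i^\pi.
$$
Decompose $\C^d=\bigoplus_\chi E_{i,\chi}$ into joint generalized eigenspaces of the tuple $A_i$, indexed by homomorphisms $\chi:\Z^r\to\C^\times$. Write $x_i=\sum_\chi x_{i,\chi}$ accordingly. Then
$$
A_i^nx_{i,\chi}=\chi(n)P_{i,\chi}(n),
$$
where $P_{i,\chi}$ is a polynomial with values in $E_{i,\chi}$. It is constant in case (a).

For each $k$, choose a minimal nonempty set $J$ of pairs $(i,\chi)$ with $x_{i,\chi}\ne0$ such that
\begin{equation}\label{eq:J}
\sum_{(i,\chi)\in J}\chi(n_i(k))P_{i,\chi}(n_i(k))=0.
\end{equation}
Passing to a subsequence, we may assume that $J$ does not depend on $k$. Let $I$ be the set of indices $i$ that occur in $J$. Let $H\subset\Z^{rs}$ be the group of those $\mathbf p$ for which $\chi(p_i)$ is the same for all $(i,\chi)\in J$.

We claim that $\n(k)$ lies in finitely many cosets of $H$. In case (a) this is part of Theorem \ref{th:lau}. In case (b), take finitely many integer linear forms whose common kernel is $H\otimes\Q$. By Theorem \ref{th:lau} their values at $\n(k)$ are $O(\ell(\n(k)))$ along our subsequence, so they are bounded by regularity. The claim follows, because $H$ has finite index in $\Z^{rs}\cap(H\otimes\Q)$. After passing to a further subsequence,
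\begin{equation}\label{eq:coset}
\n(k)=\mathbf b+\mathbf p(k),\qquad \mathbf p(k)\in H.
\end{equation}

Suppose that $|I|\le d+1$. The vectors $x_i'=\sum_{\chi:(i,\chi)\in J}x_{i,\chi}$, $i\in I$, are nonzero, and \eqref{eq:J} says that $\sum_{i\in I}A_i^{n_i(k)}x_i'=0$. By Lemmas \ref{l:char} and \ref{l:spec}, no subfamily containing $I$ is mixing.

Suppose that $|I|>d+1$. Take $I'\subset I$ with $|I'|=d+1$. For $i\in I'$, choose $(i,\chi_i)\in J$ and a joint eigenvector $v_i\in E_{i,\chi_i}$. There is a nontrivial relation $\sum_{i\in I'}\alpha_iv_i=0$. Since $\chi_i(p_i(k))$ does not depend on $i$,
\begin{equation}\label{eq:eig}
\sum_{i\in I'}A_i^{n_i(k)}\big(\alpha_i\chi_i(b_i)^{-1}v_i\big)=\sum_{i\in I'}\chi_i(p_i(k))\alpha_iv_i=0.
\end{equation}
Hence the subfamily $I'$ is not mixing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:crit}]
Suppose that the family is not mixing. The derivation of \eqref{eq:J} and \eqref{eq:coset} did not use $s>d$, so both hold. Now $\chi(n)=\mu^n$ for an eigenvalue $\mu$ of $A_i$, and we write $(i,\mu)$ for $(i,\chi)$. By \eqref{eq:coset}, the ratios of the numbers $\mu^{n_i(k)}$, $(i,\mu)\in J$, do not depend on $k$. Since $n_i(k)\to\infty$, two eigenvalues that occur with the same $i$ differ by a root of unity. So for a suitable $l$, the number $\lambda_i=\mu^l$ depends only on $i$, and the projective point $(\lambda_i^{n_i(k)})_{i\in I}$ is constant.

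Dividing \eqref{eq:J} by one of the exponentials, we get
$$
\sum_{(i,\mu)\in J}c_{i,\mu}P_{i,\mu}(n_i(k))=0
$$
with constants $c_{i,\mu}\ne0$. The leading coefficient of
$$
P_{i,\mu}(n)=\sum_j\binom nj(\mu^{-1}A_i-1)^jx_{i,\mu}
$$
is a $\mu$-eigenvector of $A_i$. In the semisimple case the $P_{i,\mu}$ are constant. In the polynomial case the relation is an identity in $k$, and we take its terms of highest degree. Either way, we obtain a vanishing nonempty sum of $\mu$-eigenvectors of the $A_i$, belonging to distinct pairs $(i,\mu)\in J$. Grouping the terms with the same $i$ gives the required vectors $v_i$.

Conversely, let $\sum_{i\in I}\alpha_iv_i=0$ be a nontrivial relation. Among the given values of $k$, pass to a subsequence with $n_i(k)=lq_i(k)+b_i$ and $b_i$ fixed. The ratios of the numbers $\lambda_i^{q_i(k)}$ have constant $l$-th powers, so we may assume that $\lambda_i^{q_i(k)}=t_kc_i$. Then $x_i=\alpha_ic_i^{-1}A_i^{-b_i}v_i$ satisfy $\sum_iA_i^{n_i(k)}x_i=0$, and Lemmas \ref{l:char} and \ref{l:spec} apply.
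\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
Suppose that mixing fails along a sequence with $\min_in_i(k)\to\infty$, and construct $J$ and $I$ as in \eqref{eq:J}. The case $|I|\le d+1$ is handled as before.

Otherwise, apply Theorem \ref{th:lau} in the variables $(n_i)_{i\in I}$, so that $H\subset\Z^I$. An ergodic epimorphism has no nonzero periodic character. By Lemma \ref{l:spec}, no $A_i$ has a root of unity as an eigenvalue. Hence an element of $H$ with one zero coordinate is zero, and $H$ has rank at most one. The positive vectors $(n_i(k))_{i\in I}$ tend to infinity and stay within logarithmic distance of $H$. Therefore $H$ is generated by a vector $\mathbf p$ with positive coordinates. The computation \eqref{eq:eig}, with $\mathbf b=0$, shows that any $d+1$ of the sequences $T_i^{kp_i}$, $i\in I$, form a family that is not mixing.
\end{proof}

\section{Rates of mixing and heights}\label{s:rate}

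We keep the notation of Subsection \ref{ss:rate}. Absolute values on $K$ are normalized as in \cite{bgu}, so that the product formula holds and $h(y)=\sum_v\log|y|_v$, where $|y|_v=\max_a|y_a|_v$. For a scalar $\alpha$ we write $h(\alpha)=h(1:\alpha)$. Deleting coordinates does not increase the height, and a fixed invertible linear map changes it by $O(1)$. For a nonzero subspace $L\subset K^N$, let $\rho(L)$ be the least height of a nonzero vector of $L$.

Use the $i$-th basis as coordinates for $x_i\in K^d$, so that $(x_1,\ldots,x_s)$ becomes a vector $c\in K^N$. Regard $u(\n)$ as a diagonal matrix. The equation
\begin{equation}\label{eq:rel}
\sum_i\hat T_i^{n_i}x_i=0
\end{equation}
then reads $u(\n)Q(\n)c\in Z$. Here $Q(\n)$ is unipotent and block diagonal, with one block for each joint generalized eigenspace. The entries of $Q(\n)^{\pm1}$ are polynomials of degree at most $\kappa$. In particular,
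\begin{equation}\label{eq:Q}
|h(Q(\n)c)-h(c)|\le\kappa\ell(\n)+O(1).
\end{equation}

\begin{lem}\label{l:D}
$-\log D(\n)=\rho\big(Q(\n)^{-1}u(\n)^{-1}Z\big)+O(1)$.
\end{lem}

\begin{proof}
Let $\Lambda\subset\Z^N$ be the lattice of integer solutions of \eqref{eq:rel}, and $x$ a shortest nonzero vector in it. The map $z\mapsto(T_i^{n_i}z)_i$ sends $m$ to the Haar measure of the subtorus $Y\subset\T^N$ annihilated by $\Lambda$. The test function $\cos(2\pi\langle x,\cdot\rangle)/(2\pi|x|)$ gives $D(\n)\gg|x|^{-1}$.

On the other hand, the Haar measure of $\T^N$ is an average of translates of that of $Y$, so $D(\n)\le\sup_z\dist(z,Y)$. The supremum is the covering radius of the dual lattice of $\Lambda$. By the transference theorem \cite{ban}, it is at most $N/(2|x|)$. Thus $-\log D(\n)=\log|x|+O(1)$.

It remains to compare $\log|x|$ with the least height of a solution over $K$. Clearly $h(x)\le\log|x|$. Let $x'\in K^N$ be any nonzero solution. Apply Minkowski's theorem to the inverse of the fractional ideal generated by its coordinates. This gives a nonzero multiple of $x'$ whose coordinates are algebraic integers with all conjugates $O(e^{h(x')})$. Expand this multiple in an integral basis of $K$. Since \eqref{eq:rel} is rational, the components lie in $\Lambda$. Hence $\log|x|\le h(x')+O(1)$.
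\end{proof}

We recall two results from \cite[\S2.9 and Theorem~7.2.2]{bgu}. {\it Siegel's lemma} says that $\rho(L)\le h(L)/\dim L+O_{K,N}(1)$, where $h(L)$ is the height of the Pl\"ucker vector of $L$. The second is the following.

\begin{thm}[Subspace theorem]\label{th:sub}
Let $\nu\ge2$ and $\delta>0$, and let $S$ be a finite set of places of $K$. For $v\in S$, let $L_{v,1},\ldots,L_{v,\nu}$ be independent linear forms on $K^\nu$. Then all $y\in K^\nu$ outside a finite union of proper subspaces satisfy
$$
\sum_{v\in S}\sum_{j}\log\frac{|L_{v,j}(y)|_v}{|y|_v}\ge-(\nu+\delta)h(y).
$$
\end{thm}

We need some linear algebra. Given $W$ and $B\in\mathcal B(W)$, let $w^a$, $a\in B$, be the basis of $W$ that projects to the standard basis of $K^B$. For $b\notin B$,
\begin{equation}\label{eq:exch}
w^a_b\ne0\iff(B\setminus\{a\})\cup\{b\}\in\mathcal B(W).
\end{equation}
The {\it support} of $W$ is the set of coordinates that do not vanish on $W$. Make it into a graph by joining $a$ and $b$ when \eqref{eq:exch} holds. Call $W$ {\it connected} if this graph is connected for some $B$. Grouping the $w^a$ by components writes any $W$ as a direct sum of connected subspaces with disjoint supports.

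If $a$ and $b$ are joined, then $u_a/u_b$ is a ratio of two coordinates of the point that defines $h_W(u)$. Hence $h(u_a/u_b)\le h_W(u)$. For connected $W$ it follows that
\begin{equation}\label{eq:conn}
h(u_a/u_b)\le Nh_W(u)\quad\text{for all $a,b$ in the support of $W$.}
\end{equation}

\begin{pro}\label{p:key}
Let $G\subset K^\times$ be a finitely generated group. Let $u(k)\in G^N$ and $c(k)\in K^N\setminus\{0\}$ be such that $y(k)=u(k)c(k)\in Z$. Then, along a subsequence, the vectors $y(k)$ lie in a fixed sum of connected subspaces $W\subset Z$, each of which satisfies
$$
h_W(u(k))\le(1+\eps)(\dim W)\,h(c(k))+O_\eps(1)\quad\text{for every }\eps>0.
$$
The implied constant may depend on the sequence.
\end{pro}

\begin{proof}
Take a subspace of $Z$ of least dimension that contains $y(k)$ for infinitely many $k$, and keep only these $k$. Split it into connected subspaces with disjoint supports. Let $W$ be one of them, with dimension $\nu$ and support $A$. Let $y'$ and $c'$ be the projections of $y(k)$ and $c(k)$ to $K^A$. Then $y'=uc'\in W$. By minimality, each proper subspace of $W$, including $0$, contains $y'$ for only finitely many $k$.

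Let $S$ be a finite set of places, containing the archimedean ones, such that $G$ consists of $S$-units. For $v\in S$, choose $B_v\in\mathcal B(W)$ that minimizes $|u_B|_v$. We may assume that $B_v$ does not depend on $k$. Then
$$
h_W(u)=-\sum_{v\in S}\log|u_{B_v}|_v.
$$
The coordinates indexed by $B_v$ are independent forms on $W\simeq K^\nu$. Theorem \ref{th:sub} therefore gives, for large $k$,
$$
\sum_{v\in S}\sum_{a\in B_v}\log|y'_a|_v+\nu\sum_{v\notin S}\log|y'|_v\ge-\delta h(y')-O(1).
$$
(For $\nu=1$ this is the product formula.) We have $|y'_a|_v\le|u_a|_v|c'|_v$ for $v\in S$, and $|y'|_v=|c'|_v$ for $v\notin S$. So the left side is at most $-h_W(u)+\nu h(c')$. By \eqref{eq:conn},
$$
h(y')\le h(c')+h\big((u_a)_{a\in A}\big)\le h(c')+N^2h_W(u).
$$
Since $h(c')\le h(c)$, we conclude that
$$
(1-\delta N^2)h_W(u)\le(\nu+\delta)h(c)+O(1).
$$
Now take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rate}]
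By Lemma \ref{l:D} and \eqref{eq:Q}, it suffices to show that
$$
(1-\eps)\Phi(\n)-O_\eps(1)\le\rho(u(\n)^{-1}Z)\le\Phi(\n)+O(1).
$$
Fix one subspace $W$ for each possible $\mathcal B(W)$. The nonzero Pl\"ucker coordinates of $u^{-1}W$ are fixed multiples of $u_B^{-1}$, $B\in\mathcal B(W)$. Hence $h(u^{-1}W)=h_W(u)+O(1)$, and Siegel's lemma gives the upper bound.

If the lower bound fails for some $\eps\in(0,1)$, there are $\n(k)$ and nonzero $c(k)\in u(\n(k))^{-1}Z$ with $h(c(k))-(1-\eps)\Phi(\n(k))\to-\infty$. But Proposition \ref{p:key} gives $\Phi(\n(k))\le(1+\eps)h(c(k))+O(1)$ along a subsequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quant}]
The first inequality is clear. Let $\Psi(\n)$ be the minimum of $h((u_a(\n)^{-1})_{a\in A})$ over the sets $A$ for which $(e_a)_{a\in A}$ is minimally dependent. We claim that, for any $s\ge2$,
\begin{equation}\label{eq:Psi}
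\Phi\le\Psi\le d(s-1)\Phi.
\end{equation}
Each such $A$ is the support of a line in $Z$, which gives the first inequality. Given $W$, the support of a basis vector $w^a$ contains such a set $A$. By \eqref{eq:exch}, the vector $(u_b^{-1})_{b\in A}$ is proportional to a part of $(u_B^{-1})_{B\in\mathcal B(W)}$. Thus $\Psi\le h_W(u)$, and $\dim W\le\dim Z=d(s-1)$ proves the claim.

A set $A$ that realizes $\Psi(\n)$ has at most $d+1$ elements. So it belongs to a subfamily $I$ with $|I|=d+1$, and the function $\Phi$ of this subfamily is at most $\Psi(\n)$ at $\n$. By Theorem \ref{th:rate},
$$
-\log D_I(\n)\le d(s-1)\Phi(\n)+\kappa\ell(\n)+O(1).
$$
Combine this with the lower bound in Theorem \ref{th:rate}, where $1-\eps=\eta d(s-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poly}]
For large $k$, the function $\Phi(\n(k))$ agrees with a real polynomial. If this polynomial is not constant, Theorem \ref{th:rate} gives (i). Suppose that it is constant. Write $u(k)$ and $Q(k)$ for $u(\n(k))$ and $Q(\n(k))$, and put $L(k)=Q(k)^{-1}u(k)^{-1}Z$. Then $\rho(L(k))=O(\log k)$.

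Write the group generated by the eigenvalues as the product of a finite group and a free abelian group $G$. Replace each $u_a(k)$ by its component in $G$. This multiplies $u(k)$ by a diagonal matrix of roots of unity which commutes with $Q(k)$, so $\rho(L(k))$ is unchanged. The coordinates of $u_a(k)/u_b(k)$ in a basis of $G$ are polynomials in $k$, and the height is comparable to a norm on $G$. Hence this ratio is either constant, in which case we write $a\sim b$, or has height $\gg k$.

Let $Z'$ be the sum of the spaces $Z\cap K^A$ over the equivalence classes $A$. Then $Z''=u(k)^{-1}Z'$ does not depend on $k$, and $L'(k)=Q(k)^{-1}Z''$ is contained in $L(k)$. We claim that for large $k$, every vector $c(k)$ of least height in $L(k)$ lies in $L'(k)$. Otherwise, apply Proposition \ref{p:key} along the exceptional $k$ to the vectors $Q(k)c(k)$, which have height $O(\log k)$. By \eqref{eq:conn}, each of the resulting connected subspaces is supported in one class. So $u(k)Q(k)c(k)\in Z'$ along a subsequence, a contradiction. Thus $Z''\ne0$ and $\rho(L(k))=\rho(L'(k))$ for large $k$.

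Since $Q(t)\in{\rm GL}(N,K[t])$, the module $Q(t)^{-1}(Z''\otimes K[t])$ is a free direct summand of $K[t]^N$. Choose a basis $b_j(t)$ of it with the least sum of degrees (a minimal basis in the sense of Forney \cite{for}). The leading coefficient vectors are independent, because a relation among them would lower one of the degrees. Put $e=\min_j\deg b_j$. The vectors $b_j(k)$ form a basis of $L'(k)$, and one of them has height at most $e\log k+O(1)$.

Conversely, let $c=\sum_jz_jb_j(k)\ne0$. Because the module is a direct summand, $z=P(k)c$ for a fixed matrix $P$ over $K[t]$. At nonarchimedean places this gives $|z|_v\le C_v|c|_v$, with $C_v=1$ for almost all $v$. At archimedean places, independence of the leading coefficients gives $|c|_v\gg|k|_v^e|z|_v$ for large $k$. Therefore
$$
h(c)\ge h(z)+e\log k-O(1)\ge e\log k-O(1),
$$
and Lemma \ref{l:D} yields (ii).

Finally, let $r=1$ and $n_i(k)=k$. By \eqref{eq:Psi} and Kronecker's theorem, $\Phi(1,\ldots,1)=0$ iff there is a dependent set of vectors $e_a$ whose eigenvalues differ by roots of unity. This is the last assertion.
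\end{proof}

\section{Free groups with a given order of mixing (proof of Theorem \ref{th:group})}\label{s:group}

Let $K/\Q$ be a totally real cyclic extension of degree $d$, and $p$ a prime that is inert in $K$. The cyclic algebra $\Delta$ defined by $K$ and $p$ is a division algebra of dimension $d^2$ over $\Q$. Moreover, $\Delta\otimes\R={\rm M}(d,\R)$, with $K$ acting diagonally. Let $\mathcal O$ be an order of $\Delta$ containing the integers of $K$. Its group $\mathcal O^1$ of elements of reduced norm one is a lattice in ${\rm SL}(d,\R)$, hence Zariski dense (see \cite[Ch.~4]{pr}).

Let $X$ be the torus with $\hat X=\mathcal O$. We consider the automorphisms of $X$ dual to left multiplications by elements of $\mathcal O^1$. They have degree $d$, since left multiplications commute with right multiplications by $K$. Every nonzero character is an invertible matrix.

By Dirichlet's unit theorem, there is $a\in K\cap\mathcal O^1$ with distinct positive eigenvalues, of which the $\lfloor d/2\rfloor$ largest exceed $1$ and the $\lfloor d/2\rfloor$ smallest are less than $1$. Let $b=gag^{-1}$ with $g\in\mathcal O^1$, and $\Sigma=\{a^{\pm1},b^{\pm1}\}$. For $\tau\in\Sigma$, let $\lambda_1(\tau)>\cdots>\lambda_d(\tau)$ be its eigenvalues. Let $F_\tau^j\subset{\rm M}(d,\R)$ consist of the matrices whose columns lie in the span of the first $j$ eigenvectors of $\tau$.

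The sum $F_a^{j}+F_{a^{-1}}^{j'}$ is direct for $j+j'\le d$. By Zariski density we can therefore choose $g$ so that $\sum_{\tau\in\Sigma}F_\tau^{j_\tau}$ is direct whenever $\sum j_\tau\le d$. Use the Hilbert--Schmidt norm, and put
$$
C_\tau^j=\{y:\ \dist(y,F_\tau^j)\le\delta|y|\}.
$$
Fix $\delta,c\in(0,1)$ so small that
\begin{equation}\label{eq:gp}
\Big|\sum_\tau y_\tau\Big|\ge c\sum_\tau|y_\tau|\quad\text{whenever }y_\tau\in C_\tau^{j_\tau}\text{ and }\sum_\tau j_\tau\le d.
\end{equation}

Call $y$ {\it $(\tau,j)$-transversal} if $\dist(y,F_{\tau^{-1}}^{d-j})\ge\frac c2|y|$. Decompose $y$ along $F_\tau^j\oplus F_{\tau^{-1}}^{d-j}$. We see that there is $c'>0$ such that for all large $q$, all $1\le j\le d/2$, and all $(\tau,j)$-transversal $y$,
\begin{equation}\label{eq:pp}
\tau^qy\in C_\tau^j,\qquad|\tau^qy|\ge c'\lambda_j(\tau)^q|y|\ge\tfrac4c|y|.
\end{equation}
By \eqref{eq:gp}, if $\sigma\ne\tau^{-1}$, then a neighborhood of any nonzero point of $C_\sigma^1$ consists of $(\tau,1)$-transversal matrices.

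Let $\Gamma=\langle a^q,b^q\rangle$ with $q$ large. For a reduced word $w=\tau_1^q\cdots\tau_l^q$ and a $(\tau_l,1)$-transversal $y$, iterating \eqref{eq:pp} gives
\begin{equation}\label{eq:word}
wy\in C^1_{\tau_1},\qquad|wy|\ge|y|\prod_ic'\lambda_1(\tau_i)^q\ge4^l|y|.
\end{equation}
In particular, $\Gamma$ is free.

\begin{lem}\label{l:leaf}
Let $x$ be an invertible matrix. Then every sufficiently long reduced word $w=\tau_1^q\cdots\tau_l^q$ satisfies $wx\in C_{\tau_1}^1$ and $|wx|\ge2^l$.
\end{lem}

\begin{proof}
The norm estimate follows from $|wx|\gg_x\|w\|\ge4^l$. Next, $\|\wedge^2w\|\le\prod_ic''(\lambda_1(\tau_i)\lambda_2(\tau_i))^q$, with $c''$ independent of $q$. Comparing with \eqref{eq:word}, and taking $q$ large, we get $\|\wedge^2w\|\le2^{-l}\|w\|^2$.

Suppose that $wx\notin C_{\tau_1}^1$ for a sequence of words with $l\to\infty$, and write $w=\tau_1^qw'$. We may assume that $\tau_1,\tau_2,\tau_l$ are fixed and that $w'/|w'|\to w_\infty$. By the last estimate, $w_\infty$ has rank one. The $(\tau_l,1)$-transversal matrices contain an open set, so one of them, $y$, has $w_\infty y\ne0$. By \eqref{eq:word}, $w_\infty y\in C_{\tau_2}^1$. The matrix $w_\infty x$ has rank one and the same image, so it also lies in $C_{\tau_2}^1$. Hence $w'x$ is eventually $(\tau_1,1)$-transversal, and \eqref{eq:pp} gives a contradiction.
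\end{proof}

\begin{proof}[Proof of Theorem \ref{th:group}]
Suppose that $\Gamma$ is not mixing of order $d$. By Lemma \ref{l:char}, there are nonzero $x_1,\ldots,x_t\in\mathcal O$, $2\le t\le d$, with the following property. For arbitrarily large $L'$, there are $g_i\in\Gamma$ at mutual distances at least $L'$ in the Cayley tree of $\Gamma$ such that
$$
g_1x_1+\cdots+g_tx_t=0.
$$
Choose $L\ge1$ such that Lemma \ref{l:leaf} applies to all $x_i$ and all words of length at least $L$. Let $\beta$ bound $|wx_i|$ for the shorter words. We take $L'$ large in terms of $L$, $\beta$ and $c$.

For $o\in\Gamma$ and $\tau\in\Sigma$, the {\it branch} $(o,\tau)$ is the set of vertices $ow$, where $w$ is a reduced word beginning with $\tau^q$. Let $j(o,\tau)$ be the number of points $g_i$ in it, and let its {\it depth} be their largest distance from $o$. Put
$$
y(o,\tau)=\sum_{g_i\in(o,\tau)}o^{-1}g_ix_i.
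$$
A branch is {\it deep} if $j(o,\tau)\ge1$ and its depth is at least $L$.

\medskip
\noindent{\it Claim.} If $(o,\tau)$ is deep, has depth $l$, and $j=j(o,\tau)\le d/2$, then $y(o,\tau)\in C_\tau^j$ and $|y(o,\tau)|\ge2^l$.
\medskip

We use induction on $l$. For $j=1$ the claim is Lemma \ref{l:leaf}. Let $j\ge2$, so that $l\ge L'/2$. With $o'=o\tau^q$ we have
$$
y(o,\tau)=\tau^qz,\qquad z=z_0+\sum_\sigma y(o',\sigma).
$$
The sum runs over the deep branches $(o',\sigma)$ with $\sigma\ne\tau^{-1}$, and $z_0$ collects the remaining terms. These come from points at distance less than $L$ from $o'$. There is at most one such point, so $|z_0|\le\beta$.

One of the branches $(o',\sigma)$ has depth $l-1$. By induction, $Y=\sum_\sigma|y(o',\sigma)|\ge2^{l-1}\ge4\beta/c$. Apply \eqref{eq:gp} to the vectors $y(o',\sigma)$ together with an arbitrary element of $F_{\tau^{-1}}^{d-j}$. We get
$$
\dist(z,F_{\tau^{-1}}^{d-j})\ge cY-\beta\ge\tfrac34cY,\qquad|z|\le\tfrac54Y.
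$$
So $z$ is $(\tau,j)$-transversal, and $|z|\ge cY/2$. Now \eqref{eq:pp} proves the claim.

Every finite subset of a tree has a centroid. That is, there is a vertex $o$ such that each of its four branches contains at most $t/2$ of the points $g_i$. The claim applies to all deep branches at $o$, and one of them has depth at least $L'/2$. The remaining terms of $\sum_io^{-1}g_ix_i=0$ have norm at most $\beta$ in total. Since $t\le d$, \eqref{eq:gp} gives $c\,2^{L'/2}\le\beta$, which is false for large $L'$. Thus $\Gamma$ is mixing of order $d$.

For order $d+1$ we argue as in the proof of \cite[Corollary~1.15]{bg}. The $d+1$ matrices $\gamma_i=b^{qi}a^qb^{-qi}$, $0\le i\le d$, have a common eigenvalue, and corresponding eigenvectors in $\R^d$ are dependent. So the system $\sum_i\gamma_i^kx_i=0$, $k\ge1$, has a nonzero solution in $\Delta\otimes\R$, and hence in $\Delta$. As $\gamma_i^{-k}\gamma_j^k\to\infty$ for $i\ne j$, the group is not mixing of order $d+1$.
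\end{proof}

\section{Examples}\label{s:ex}

\begin{exa}[cf. Theorem \ref{th:main} and Corollary \ref{cor:quant}]\label{ex:log}
For every $s\ge4$ there are expanding epimorphisms $T_1,\ldots,T_s$ of $\T^2$ and exponents $n_i(k)=n+O(\log n)$, where $n=n(k)\to\infty$, such that the family $T_i^{n_i(k)}$ is not mixing, while $D_I(\n(k))\ll n^{-1/s}$ for every proper subfamily $I$.
\end{exa}

Take
$$
\hat T_1=\begin{pmatrix}2&2\\0&2\end{pmatrix},\qquad
\hat T_2=\begin{pmatrix}3&0\\0&2\end{pmatrix},\qquad
\hat T_3=\cdots=\hat T_s=\begin{pmatrix}2&0\\0&2\end{pmatrix}.
$$
Put $n=\sum_{j=3}^s2^{jk}$, $n_1=n_2=n$, and $n_j=n+jk$ for $j\ge3$. For $x_i=(\alpha_i,\beta_i)$, equation \eqref{eq:rel} divided by $2^n$ becomes
$$
\alpha_1+(3/2)^n\alpha_2+\sum_{j\ge3}2^{jk}(\alpha_j+\beta_1)=0,\qquad
\beta_1+\beta_2+\sum_{j\ge3}2^{jk}\beta_j=0.
$$
The vectors $x_1=(0,1)$, $x_2=(0,-1)$, $x_3=\cdots=x_s=(-1,0)$ solve this for every $k$. Hence the family is not mixing.

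Now let $k$ be large, and consider an integer solution whose entries are less than $2^{k-2}$ in absolute value. The size of $(3/2)^n$ forces $\alpha_2=0$. Comparing digits in base $2^k$ gives $\alpha_1=0$, $\beta_2=-\beta_1$, and $x_j=(-\beta_1,0)$ for $j\ge3$. So a nonzero solution of this size has $x_i\ne0$ for all $i$. By the proof of Lemma \ref{l:D}, every proper subfamily has $D_I\ll2^{-k}\ll n^{-1/s}$.

\begin{exa}[cf. Theorem \ref{th:poly}]
There is a mixing pair of expanding epimorphisms of $\T^2$ with $D(k,k)\asymp1/k$.
\end{exa}

Take $T_1$ and $T_2$ from Example \ref{ex:log}. The equations are $\beta_2=-\beta_1$ and $\alpha_1+k\beta_1+(3/2)^k\alpha_2=0$. In an integer solution, $2^k$ divides $\alpha_2$. So for large $k$ a shortest nonzero solution is $x_1=(-k,1)$, $x_2=(0,-1)$.

\begin{exa}[cf. Corollary \ref{cor:quant}]\label{ex:eta}
For $d=1$, Corollary \ref{cor:quant} fails for every $\eta>1/(s-1)$.
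\end{exa}

Let $T_i$ be multiplication by $p_i$, where $p_1,\ldots,p_s$ are distinct primes in $[P,2P]$, and let $n_i=k$. Every pair has $D_I\ll P^{-k}$. On the other hand, $h_Z(u)=h(p_1^k:\cdots:p_s^k)\le k\log(2P)$ and $\dim Z=s-1$. Theorem \ref{th:rate} gives $D\gg(2P)^{-k/(s-1)}$. It remains to take $P$ large.

\end{document}
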